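\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\begin{document}
\title{The asymptotic number of square-free permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation is \emph{square-free} if no two adjacent factors of the same length, greater than one, have their entries in the same relative order. Avgustinovich, Kitaev, Pyatkin and Valyuzhenich showed in 2011 that the number $s_n$ of square-free permutations of length $n$ is $n^{n(1-o(1))}$. We find its precise asymptotic form: $s_n=(C_{n\bmod 8}+O(\rho^n))\,\gamma^n\,n!$ for some constants $C_0,\ldots,C_7\geq 1$, $\rho<1$ and $0.175<\gamma<0.431$. The exponential generating function of $s_n$ is meromorphic in the whole complex plane. As a consequence, a positive proportion of square-free permutations have no square-free extension to the right.
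\end{abstract}

\section{Introduction}

A square in a word is a pair of equal adjacent factors. The study of words without squares goes back to Thue, and much is known about their growth; see the survey \cite{shur}. In a permutation no two factors are equal, so one compares only the relative order of their entries. This gives the notion of a square-free permutation, introduced in \cite{akpv}.

It was proved in \cite{akpv} that the number $s_n$ of square-free permutations of length $n$ is $n^{n(1-\varepsilon_n)}$ with $\varepsilon_n\to0$. Later work gave computer enumerations for small $n$ and studied the \emph{crucial} and \emph{bicrucial} square-free permutations, which cannot be extended at one end or at either end \cite{gent,gj}. To our knowledge, the asymptotics of $s_n$ has remained unknown.

Counting is better understood when finitely many consecutive patterns are forbidden. Ehrenborg, Kitaev and Perry \cite{ekp} represent permutations by points of the unit cube and obtain asymptotic expansions from an integral operator. Their results do not apply directly to squares, for two reasons. There are infinitely many forbidden patterns, of unbounded length. Also, a square-free permutation can be a dead end, so it is not clear that two long square-free permutations can usually be joined. For words, joining is the subject of the Restivo--Salemi problems; see \cite{ps}.

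In this paper we overcome both difficulties and prove that $s_n/(\gamma^n n!)$ converges exponentially fast along each residue class modulo $8$. We use the representation of \cite{ekp}, together with a cluster expansion in the manner of Goulden and Jackson \cite{goja}. We estimate bad sequences by deleting a repeated factor, as in the counting method of \cite{ros}. The main new ingredient is a construction which joins any two square-free sequences from a family of positive density. We do not obtain closed forms for the constants.

Section \ref{s:def} fixes the notation. Section \ref{s:prop} describes the local structure of square-free permutations, Section \ref{s:gf} treats the generating function, and Section \ref{s:glue} contains the joining construction. The main result, Theorem \ref{t:main}, is stated and proved in Section \ref{s:main}.

\section{Basic definitions}\label{s:def}

By a \emph{sequence} we mean a finite sequence of distinct numbers from $[0,1]$, indexed by an interval of $\mathbb Z$. A \emph{factor} is a block of consecutive entries. Two sequences of the same length are \emph{equivalent} if their entries are in the same relative order. So a permutation of length $n$ is an equivalence class, and it occupies volume $1/n!$ in $[0,1]^n$.

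\begin{definition}
A \emph{square of period} $r\geq2$ is a factor $uv$ in which $u$ and $v$ are equivalent and have length $r$. A sequence or a permutation is \emph{square-free} if it contains no square. A square-free permutation is \emph{right-crucial} if appending any new entry creates a square.
\end{definition}

\begin{example}
The permutation $2136547$ is square-free, and it is right-crucial. A new entry below $7$ creates a square of period $2$, and a new entry above $7$ creates a square of period $4$.
\end{example}

Let $S_n\subset[0,1]^n$ be the set of square-free sequences, and put
\[
p_n=\operatorname{vol}S_n=\frac{s_n}{n!},\qquad P(z)=\sum_{n\geq0}p_nz^n .
\]
Clearly $p_{m+n}\leq p_mp_n$. By Fekete's lemma, the limit $\gamma=\lim p_n^{1/n}$ exists and
\begin{equation}\label{e:fek}
p_n\geq\gamma^n\quad\text{for all }n.
\end{equation}
Reversal and \emph{complementation} $x\mapsto1-x$ preserve volume and square-freeness. We often use the following fact: if the relative order of $h$ independent uniform entries is prescribed in terms of the other entries, then it occurs with probability $1/h!$. In particular, a square of period $r$ occurs at a given place with probability $1/r!$.

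\section{Properties of square-free permutations}\label{s:prop}

Let $\varepsilon_i$ be the sign of $x_{i+1}-x_i$. We call $x$ a \emph{double zigzag} if $\varepsilon_{i+2}=-\varepsilon_i$ for all $i$. Its steps then follow the pattern up, up, down, down. The first observation is from \cite{akpv}.

\begin{prop}\label{p:zig}
A sequence has no square of period $2$ if and only if it is a double zigzag. In a double zigzag, the period of every square is divisible by $4$.
\end{prop}
\begin{proof}
A square of period $2$ starts at $i$ exactly when $\varepsilon_i=\varepsilon_{i+2}$. If a square of period $r\geq3$ starts at $i$, then $(\varepsilon_i,\varepsilon_{i+1})=(\varepsilon_{i+r},\varepsilon_{i+r+1})$. In a double zigzag this pair of signs determines $i$ modulo $4$.
\end{proof}

\begin{definition}
Consider the inequalities
\begin{equation}\label{e:reg}
x_{-1}<x_0<x_2<x_4<x_5,\qquad x_3<x_2<x_1,\qquad x_8<x_6<x_4,
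\end{equation}
together with all their translates by multiples of $8$. A sequence is \emph{regular} if it satisfies all consequences of these inequalities that involve only its own indices.
\end{definition}

The \emph{mirror map} $(x_i)\mapsto(1-x_{M-i})$, where $M\equiv4\pmod8$, preserves regularity.

\begin{prop}\label{p:reg}
\begin{enumerate}
\item[(a)] In a regular sequence, the period of every square is divisible by $8$.
\item[(b)] Let $x$ be square-free and of length at least $20$, and delete two entries at each end. Then the result or its complement is regular for a suitable indexing.
\end{enumerate}
\end{prop}
\begin{proof}
(a) A regular sequence is a double zigzag, so the period $r$ is divisible by $4$. The first half of the square contains two even indices $i$ and $i+2$. By \eqref{e:reg}, the comparison of $x_i$ with $x_{i+2}$ is reversed by a shift of $4$. Hence $8$ divides $r$.

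(b) Index $x$ so that $x_{i-1}<x_i<x_{i+1}>x_{i+2}>x_{i+3}$ for $i\equiv0\pmod4$. Take such an $i$ with $i-1$ and $i+7$ in the range.

If $x_i<x_{i+2}$, then $x_{i-1}<x_i<x_{i+2}<x_{i+1}$. If also $x_{i+4}<x_{i+6}$, then $x_{i-1}\cdots x_{i+6}$ is a square. If $x_i>x_{i+2}$, then $x_{i+3}<x_{i+2}<x_i<x_{i+1}$. If also $x_{i+4}>x_{i+6}$, then $x_i\cdots x_{i+7}$ is a square. So these two comparisons are opposite. By complementation, the same holds for $i\equiv2\pmod4$.

Thus, apart from the first and the last entry of $x$, the entries with even indices form a double zigzag. If its local minima have indices divisible by $4$, a shift of the indices gives \eqref{e:reg}. Otherwise we first take the complement and shift the indices by $2$. Finally, a chain of inequalities \eqref{e:reg} between two indices leaves the interval between them by at most one position. So it is enough to delete one more entry at each end.
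\end{proof}

The next statement holds because any $8j$ consecutive integers contain each residue modulo $8$ exactly $j$ times.

\begin{prop}\label{p:sub}
If the entries with indices $\equiv1,4\pmod8$ form a double zigzag, then there is no square of period $8$. If the entries with indices $\equiv5\pmod8$ form a square-free sequence, then there is no square of period $8j$ with $j\geq2$.
\end{prop}

\begin{prop}\label{p:gamma}
We have $0.175<\gamma<0.431$. In particular, $1<1/\gamma<6$.
\end{prop}
\begin{proof}
Exactly $3(6+2\cdot5)=48$ orderings of $x_{-1},\ldots,x_6$ satisfy \eqref{e:reg}. So Proposition \ref{p:reg}(b) gives $\gamma^8\leq48/8!=1/840$, and the upper bound follows.

For the lower bound we place the entries on several levels, an idea used in \cite{akpv}. Split $[0,1]$ into consecutive intervals $I_1<\cdots<I_5$ of lengths $0.36$, $0.2$, $0.1$, $0.14$, $0.2$. For even $n$, consider the sequences $x_1\cdots x_{8n}$ in which, for each $i$,
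\begin{gather*}
x_{8i+3},\,x_{8i+7},\,x_{8i+8}\in I_1,\qquad x_{8i+7}<x_{8i+8},\\
x_{8i+2}\in I_2,\qquad x_{8i+6}\in I_2\cup I_3,\qquad x_{8i+4}\in I_4,\qquad x_{8i+5}\in I_5,
\end{gather*}
and $x_{8i+1}$ lies in $I_3$ for even $i$ and in $I_5$ for odd $i$. We also require $(x_{8i+5})_i$ to be square-free. These sequences are regular, so they are square-free by Propositions \ref{p:reg}(a) and \ref{p:sub}. Hence $p_{8n}\geq v^np_n$, where
\[
v=\frac{0.36^3}{2}\cdot0.2\cdot0.3\cdot0.14\cdot0.2\cdot\sqrt{0.1\cdot0.2}>5.4\cdot10^{-6}>0.175^7.
\]
Iterating from $p_2=1$, we get $\gamma\geq v^{1/7}$.
\end{proof}

\section{The generating function}\label{s:gf}

We use the analytic Fredholm theorem \cite[Theorem VI.14]{rs}: if $K(z)$ is an analytic family of compact operators on a disc and $I-K(0)$ is invertible, then $(I-K(z))^{-1}$ is meromorphic on that disc.

\begin{prop}\label{p:mer}
The function $P(z)$ extends meromorphically to $\mathbb C$.
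\end{prop}
\begin{proof}
Fix $L\geq6$. Cut a sequence of length $n>L$ into blocks $B_0,\ldots,B_N$, all of length $L$ except the last, whose length is some $j\in\{1,\ldots,L\}$. Call an occurrence of a square \emph{long} if it meets at least three blocks. It \emph{covers} the blocks that it meets other than the first and the last. Let $k(B,B')$ be the indicator that $BB'$ is square-free.

For $a<b$, put $W(B_a,\ldots,B_b)=\sum_F(-1)^{|F|}$. Here $F$ runs over the families of long squares in $B_a\cdots B_b$ that together cover all of $B_{a+1},\ldots,B_{b-1}$. In particular, $W=1$ when $b=a+1$. Inclusion--exclusion over the set of uncovered blocks gives $|W|\leq2^{b-a}$.

The sum of $(-1)^{|F|}$ over \emph{all} families of long squares in the sequence is the indicator that there is no long square. Grouping the families by the blocks they leave uncovered, we see that the indicator of square-freeness is
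\begin{equation}\label{e:clu}
\prod_{i<N}k(B_i,B_{i+1})\sum_{0=a_0<\cdots<a_m=N}\ \prod_{i<m}W(B_{a_i},\ldots,B_{a_{i+1}}).
\end{equation}
Let $K_\ell$ be the integral operator on $L^2([0,1]^L)$ with kernel
\[
K_\ell(B_0,B_\ell)=\int W(B_0,\ldots,B_\ell)\prod_{i<\ell}k(B_i,B_{i+1})\;dB_1\cdots dB_{\ell-1}.
\]
Define $b_{\ell,j}(B_0)$ by the same formula with a last block of length $j$, which is also integrated out.

Let $\ell\geq2$. If $W\neq0$, then long squares cover all the inner blocks. In a minimal such cover, listed from left to right, the odd-numbered squares are pairwise disjoint, and so are the even-numbered ones. So there is a family of disjoint squares of total length at least $(\ell-1)L/2\geq\ell L/4$, each of period $r\geq L/2$. Since $1/r!\leq(2e/L)^r$, a given family of this kind occurs with probability at most $(2e/L)^{\ell L/8}$. There are at most $3^{(\ell+1)L}\leq9^{\ell L}$ families of disjoint intervals. By the Cauchy--Schwarz inequality, the Hilbert--Schmidt norm of $K_\ell$ and the norm of $b_{\ell,j}$ are at most
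\[
\eta_L^{\,\ell L},\qquad\text{where }\eta_L=6\,(2e/L)^{1/16}.
\]
For $\ell=1$ these norms are at most $1$.

Thus $K(z)=\sum_\ell K_\ell z^{\ell L}$ and $b(z)=\sum_{\ell,j}b_{\ell,j}z^{\ell L+j}$ are analytic for $|z|<1/\eta_L$. The operators $K(z)$ are compact, and $K(0)=0$. Integrating \eqref{e:clu}, we obtain, for small $z$,
\[
P(z)=\sum_{n\leq L}p_nz^n+\int\bigl[(I-K(z))^{-1}b(z)\bigr](B_0)\,dB_0 .
\]
So $P$ is meromorphic for $|z|<1/\eta_L$. It remains to note that $\eta_L\to0$ as $L\to\infty$.
\end{proof}

\section{Joining square-free sequences}\label{s:glue}

Put $\delta=10^{-8}$. For $j\geq3$ put $m_j=8\lceil(j+1)/3\rceil$, and note that $m_j\leq8j$.

\begin{definition}
A \emph{left piece} is a square-free sequence which, when indexed so that it ends with $x_{10}$, is regular after its first two entries are deleted. A left piece of length at least $10$ is \emph{good} if
\begin{enumerate}
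\item[(G1)] $\delta\leq x_7$, \ $x_7+\delta\leq x_8$, \ $x_8+\delta\leq x_{10}$ and $x_9\leq1-\delta$;
\item[(G2)] for no $j\geq3$ are its last $m_j$ entries equivalent to the $m_j$ entries located $8j$ positions earlier.
\end{enumerate}
\emph{Right pieces} and \emph{good right pieces} are the mirror images of these.
\end{definition}

\begin{prop}\label{p:bad}
\begin{enumerate}
\item[(a)] Every square-free sequence of length at least $20$ becomes a left piece after deleting between $2$ and $9$ final entries and possibly taking the complement.
\item[(b)] There are numbers $\theta_k$ with $\sum_{k\geq1}\theta_k6^{8k}<1/2$ and sets $B_k(y)\subset[0,1]^{8k}$ of volume at most $\theta_k$ with the following property. Every left piece of length at least $10$ that is not good has the form $yv$, where $y$ is a left piece and $v\in B_k(y)$ for some $k$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (a) follows from Proposition \ref{p:reg}(b). For (b), a failure of (G1) confines the last eight entries to a set of volume $\theta_1\leq4\delta$. For each $k\geq2$ there are three values of $j$ with $m_j=8k$. For each of them, a failure of (G2) prescribes the order of the last $8k$ entries in terms of the earlier ones. So we can take $\theta_k=3/(8k)!$. Finally,
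\[
4\delta\cdot6^8+3\sum_{k\geq2}\frac{6^{8k}}{(8k)!}<0.07+0.41 .\qedhere
\]
\end{proof}

Let $g_n$ be the volume of the set of good left pieces of length $n$, and let $G(z)=\sum g_nz^n$. Let $Q(z)$ be the analogous series for all left pieces. For $1\leq z<1/\gamma$, Proposition \ref{p:bad} gives $P\leq16\cdot6^9\,Q+O(1)$ and $Q\leq G+Q/2+O(1)$. Hence, for an absolute constant $c_0>0$,
\begin{equation}\label{e:G}
G(z)\geq c_0P(z)-O(1)\qquad(1\leq z<1/\gamma).
\end{equation}

\begin{lemma}\label{l:glue}
There is an absolute constant $c\in(0,1)$ with the following property. Let $L\geq R\geq5$. Let $u$ be a good left piece and $v$ a good right piece, both of length at least $2R+40$. Then the set of $w\in[0,1]^{8L-1}$ for which $uwv$ has no square of period at most $R$ has volume at least $c^L$.
\end{lemma}
\begin{proof}
We write $w=x_{11}\cdots x_{8L+9}$ and use the mirror map with $M=8L+20$, which exchanges the positions of $u$ and $v$. The indices $11,14,15,16,19$ and their mirror images are called \emph{special}.

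\medskip
\emph{The special entries.} An entry can be placed in three ways relative to two others. So we can make the following choices, which depend only on $u$.
\begin{enumerate}
\item[(A)] Place $x_{11}$ relative to $x_7<x_8$ so that the triple $(x_7,x_8,x_{11})$ is not equivalent to the triples located $8$ and $16$ positions earlier.
\item[(B)] Place $x_{14}$ relative to $x_{11}<x_{10}$ so that $(x_{10},x_{11},x_{14})$ is not equivalent to the triples located $8$ and $24$ positions earlier.
\item[(C)] Place $x_{19}$ relative to $x_{15}<x_{16}$ so that $(x_{15},x_{16},x_{19})$ is not equivalent to the triples located $16$ and $32$ positions earlier.
\end{enumerate}
To realise these choices, take $x_{11}$ in the appropriate one of the intervals $(\delta/2,\delta)$, $(x_7,x_8)$, $(x_8,x_{10})$. Take $x_{14}$ either in the same interval, on the required side of $x_{11}$, or in $(x_{10},1-\delta/2)$. Take $x_{15},x_{16},x_{19}$ in $(0,\delta/2)$, in the required order. By (G1), this leaves volume at least $(\delta/2)^5/12$. The other five special entries are chosen by the mirror rule, using $v$.

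\medskip
\emph{The remaining entries.} Split $(1-\delta/2,1)$ into four equal intervals $U_1<U_2<U_3<U_4$. The nonspecial entries are chosen according to the residue of the index modulo $8$.
\begin{itemize}
\item Residue $5$. We take $x_i\in U_4$, and require $x_{21},x_{29},\ldots,x_{8L-3}$ to be square-free.
\item Residue $7$. We take $1-x_i\in U_4$.
\item Residues $1$ and $4$. We prescribe the steps of the subsequence
\[
x_4,\ x_9,\ x_{12},\ x_{17},\ x_{20},\ \ldots
\]
The first step is given by $u$, the second is up, and every later step is opposite to the step two places before it. Each of $x_{12},x_{17},\ldots,x_{8L-4}$ is then prescribed to be a local minimum, a point of monotonicity or a local maximum. We take it in $U_1$, $U_2$ or $U_3$, respectively. This realises the prescribed steps.
\item Residues $0$ and $3$. We use the mirror image of the previous rule.
\item Residues $2$ and $6$. We take $x_{18},x_{22},\ldots,x_{8L+2}$ in $(1/4,3/4)$.
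\end{itemize}
The set of $w$ described so far has volume at least $12^{-2}(\delta/8)^{8L-1}p_{L-2}$. All the inequalities \eqref{e:reg} that involve entries of $w$ hold. So $uwv$ is regular except for two entries at each end. A square of period at most $R$ must meet $w$, and so it lies in the regular part. By Proposition \ref{p:reg}(a), its period is $8j$ for some $j$. Let $t$ be its last index.

\medskip
\emph{The case $j=1$.} If $11\leq t\leq14$, the second half of the square contains the triple in (A), which is impossible. If $14\leq t\leq17$, the same holds for (B). If $17\leq t\leq8L$, the second half contains a prescribed step between indices $\equiv1,4\pmod 8$ which is opposite to the step $8$ positions earlier. If $t>8L$, the square starts at an index $\geq8L-14\geq20$, and the mirror argument applies. So there is no square of period $8$.

\medskip
\emph{The case $j\geq2$.} A square inside $x_{17}\cdots x_{8L+3}$ is excluded by Proposition \ref{p:sub}. Consider a square containing an index $\leq16$. Then $11\leq t\leq16j+15$ and $t\leq 2R+15\leq8L+3$. For $j\geq3$, condition (G2) shows that its second half contains fewer than $m_j$ entries of $u$. Therefore
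\begin{equation}\label{e:t}
t\geq8j-m_j+11\geq\tfrac{16}{3}j+3\qquad(j\geq3).
\end{equation}

Suppose first that $t\leq29$, so that $j\leq4$. For $j=2$, the square is excluded by (A) when $t\leq22$ and by (C) when $t\geq19$. For $j=3$ we have $t\geq19$, and it is excluded by (B). For $j=4$ we have $t\geq27$, and it is excluded by (C).

Now let $t\geq30$, and put $q=\lfloor(t-14)/4\rfloor$, so that $4\leq q\leq4j$. Fix all entries except $x_{18},x_{22},\ldots,x_{8L+2}$, and choose these independently and uniformly in $(1/4,3/4)$. The second half of the square contains $h=\min(2j,q)$ of them, the last being $x_{4q+14}$. They must be equivalent to the entries located $8j$ positions earlier. This event depends only on the pair $(j,q)$ and has probability $1/h!$.

For a given $j$, there are $2j+1$ pairs with $q\geq2j$. A pair with $q<2j$ has $j\geq3$. By \eqref{e:t} and $t\leq4q+17$, it also has $j<q+2$. So, for a given $q$, there are at most $q-1$ such pairs. The total probability is at most
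\[
\sum_{j\geq2}\frac{2j+1}{(2j)!}+\sum_{q\geq4}\frac{q-1}{q!}<0.22+\frac16<0.4 .
\]
By symmetry, the same bound holds for squares containing an index $\geq8L+4$. So at least one fifth of the set of $w$ described above is suitable. Since $p_{L-2}\geq\gamma^{L-2}$, the lemma follows.
\end{proof}

\section{The number of square-free permutations}\label{s:main}

\begin{theo}\label{t:main}
The function $\sum s_nz^n/n!$ is meromorphic in $\mathbb C$. There are constants $\gamma\in(0.175,0.431)$, $\rho<1$ and $C_0,\ldots,C_7\geq1$ such that
\[
s_n=\bigl(C_{n\bmod8}+O(\rho^n)\bigr)\,\gamma^n\,n!\,.
\]
\end{theo}

By Propositions \ref{p:gamma} and \ref{p:mer} and by \eqref{e:fek}, it remains to prove two facts about the poles of $P$ on the circle $|z|=1/\gamma$. They are simple, and they satisfy $(\gamma z)^8=1$.

For $R\geq5$, put
\[
\kappa_R=c^{R+1},\qquad\epsilon_R=\sum_{r>R}(8R+7+2r)\,\frac{36^r}{r!}.
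\]
We apply Lemma \ref{l:glue} with connecting sequences $w$ of length $\ell\in\{8R-1,\,8R+7\}$. They fill volume at least $\kappa_R$, which is only exponentially small, and so $\epsilon_R/\kappa_R\to0$.

The squares of period $r>R$ are estimated as follows. Let $u$ and $v$ range over $S_a$ and $S_b$. A square of period $r$ meeting $w$ has at most $\ell+2r$ possible positions. Suppose that it leaves $a'$ entries of $u$ and $b'$ entries of $v$ untouched. Then the triples $(u,w,v)$ with a square in this position have volume at most
\begin{equation}\label{e:long}
p_{a'}\,p_{b'}/r!\,,\qquad\text{where } a+b-2r\leq a'+b'\leq a+b .
\end{equation}

\begin{prop}\label{p:simple}
The poles of $P$ on the circle $|z|=1/\gamma$ are simple.
\end{prop}
\begin{proof}
Take $\ell=8R-1$ and $a,b\geq2R+40$. By Lemma \ref{l:glue}, $p_{a+b+\ell}$ is at least $\kappa_Rg_ag_b$ minus the sum of the terms \eqref{e:long}. Multiply by $z^{a+b}$, where $1\leq z<1/\gamma<6$, and sum over $a$ and $b$. Using \eqref{e:G}, we get, for $z$ close to $1/\gamma$,
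\[
\sum_n(n+1)p_nz^n\geq\kappa_R\bigl(c_0P(z)-O_R(1)\bigr)^2-\epsilon_RP(z)^2 .
\]
Fix $R$ with $\epsilon_R<\kappa_Rc_0^2/2$. By \eqref{e:fek}, $P$ has a pole at $1/\gamma$, of some order $d\geq1$. The left side has a pole of order $d+1$ there. Hence $d+1\geq2d$, that is, $d=1$. The other poles on the circle are simple because $|P(z)|\leq P(|z|)$.
\end{proof}

So there are a finite set $\Lambda\ni1$ of complex numbers of modulus $1$, nonzero coefficients $c_\lambda$ and $\rho<1$ such that
\begin{equation}\label{e:exp}
p_n=\gamma^n\Bigl(\sum_{\lambda\in\Lambda}c_\lambda\lambda^n+O(\rho^n)\Bigr).
\end{equation}
In particular, $p_n\leq C\gamma^n$ for a constant $C$.

\begin{prop}\label{p:eight}
Every $\lambda\in\Lambda$ satisfies $\lambda^8=1$.
\end{prop}
\begin{proof}
As in Perron--Frobenius theory, we attach an eigenfunction to $\lambda$. We then compare its values across connecting sequences of two different lengths.

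\medskip
\emph{The eigenfunctions.} For a sequence $u$, let $e_N(u)$ be the volume of the set of $y\in[0,1]^N$ with $uy$ square-free. Then $e_N(u)\leq C\gamma^N$. Let $h$ and $\varphi$ be weak-$*$ limits of
\[
(1-\tau)\sum_N\tau^N\gamma^{-N}e_N(u)\qquad\text{and}\qquad(1-\tau)\sum_N\tau^N(\lambda\gamma)^{-N}e_N(u),
\]
taken in all the spaces $L^\infty([0,1]^m)$ along one sequence $\tau\uparrow1$. Both functions are invariant under complementation and vanish on sequences containing a square. By \eqref{e:exp}, their values on the empty sequence are $c_1$ and $c_\lambda$. We have $e_{N+1}(u)=\int_0^1e_N(uy)\,dy$ and $e_N(uv)\leq e_N(v)$. Therefore, almost everywhere,
\begin{gather}
|\varphi|\leq h\leq C,\qquad\int_0^1h(uy)\,dy=\gamma h(u),\qquad\int_0^1\varphi(uy)\,dy=\lambda\gamma\varphi(u),\label{e:eig}\\
|\varphi(v)-\varphi(uv)|\leq h(v)-h(uv).\label{e:dom}
\end{gather}
If $uv$ and $vy$ are square-free but $uvy$ is not, then some square contains the whole of $v$. Estimating as in \eqref{e:long}, we find that, for $|u|=m$ and $|v|=n$,
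\begin{equation}\label{e:mem}
\gamma^{-m-n}\int_{uv\in S_{m+n}}\bigl(h(v)-h(uv)\bigr)\leq C^2\sum_{r>n/2}2r\,\frac{36^r}{r!}.
\end{equation}
The right side does not depend on $m$, and it tends to $0$ as $n\to\infty$.

\medskip
\emph{Good pieces carry positive weight.} Let $\alpha_n$ and $\beta_n$ be the integrals of $\gamma^{-n}|\varphi|$ over all right pieces and over the good right pieces of length $n$, respectively. These numbers are at most $C^2$. By \eqref{e:eig}, \eqref{e:dom}, \eqref{e:mem} and the mirror form of Proposition \ref{p:bad}(a),
\[
|c_\lambda|\leq\gamma^{-n}\int_{S_n}|\varphi|\leq2\sum_{i=2}^9\gamma^{-i}\alpha_{n-i}+o(1).
\]
So $\limsup\alpha_n>0$. In the same way, Proposition \ref{p:bad}(b) gives, for every fixed $K$,
\[
\alpha_n\leq\beta_n+\sum_{k\leq K}\theta_k6^{8k}\alpha_{n-8k}+C^2\sum_{k>K}\theta_k6^{8k}+o(1).
\]
Let first $n$ and then $K$ tend to infinity. We get $\limsup\beta_n\geq\frac12\limsup\alpha_n>0$. Also, $\limsup\gamma^{-m}g_m>0$ by \eqref{e:G} and \eqref{e:fek}. Let $b>0$ be smaller than both of these upper limits. It does not depend on $R$.

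\medskip
\emph{Comparison of two lengths.} Put $\psi=\varphi/h$, with $\psi=0$ where $h=0$, so that $|\psi|\leq1$. By \eqref{e:eig}, the densities $h(x_1\cdots x_n)/(c_1\gamma^n)$ define a probability measure on infinite sequences. Under this measure $\lambda^{-n}\psi(x_1\cdots x_n)$ is a bounded martingale, so it converges in $L^1$. Moreover, \eqref{e:dom} gives
\[
h(uv)\,|\psi(uv)-\psi(v)|\leq2\bigl(h(v)-h(uv)\bigr).
\]
Together with \eqref{e:mem}, these two facts show that, for each fixed $\ell$,
\[
J_\ell=\gamma^{-m-n}\int h(uwv)\,\bigl|\lambda^{-n-\ell}\psi(v)-\psi(u)\bigr|\,du\,dw\,dv\longrightarrow0
\]
as $m,n\to\infty$. Here $|u|=m$, $|w|=\ell$ and $|v|=n$.

Now take $\ell\in\{8R-1,8R+7\}$. Restrict the integral to good left pieces $u$, good right pieces $v$, and those $w$ for which $uwv$ has no square of period at most $R$. If, for such a triple, $vy$ is square-free but $uwvy$ is not, then a square of period greater than $R$ meets $w$. By \eqref{e:long}, the integral of $\gamma^{-m-n}(h(v)-h(uwv))$ over these triples is at most $C^2\epsilon_R$. So Lemma \ref{l:glue} gives
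\[
J_\ell\geq\kappa_R\,\gamma^{-m-n}\int_{u,v\text{ good}}h(v)\,\bigl|\lambda^{-n-\ell}\psi(v)-\psi(u)\bigr|\,du\,dv-2C^2\epsilon_R .
\]
Add the two inequalities and apply the triangle inequality:
\[
J_{8R-1}+J_{8R+7}\geq\kappa_R\,|1-\lambda^8|\,(\gamma^{-m}g_m)\,\beta_n-4C^2\epsilon_R .
\]
Let $m$ and $n$ tend to infinity through values with $\gamma^{-m}g_m>b$ and $\beta_n>b$. We obtain $|1-\lambda^8|\,b^2\leq4C^2\epsilon_R/\kappa_R$. Letting $R\to\infty$ gives $\lambda^8=1$.
\end{proof}

Thus the sum in \eqref{e:exp} depends only on $n$ modulo $8$. By \eqref{e:fek}, its eight values are at least $1$. Theorem \ref{t:main} is proved.

\begin{cor}
The number of right-crucial square-free permutations of length $n$ is $\Theta(\gamma^n\,n!)$. So they form a proportion of all square-free permutations that is bounded away from zero for large $n$.
\end{cor}
\begin{proof}
The upper bound follows from Theorem \ref{t:main}. For the lower bound, consider the regular square-free sequences of length $n-1$ that end with $x_9$. By Proposition \ref{p:reg}(b), they have volume at least $p_{n+10}/16\geq\gamma^{n+10}/16$. Those with $x_7<\eta$ or $x_8-x_7<\eta$ have volume at most $2\eta C\gamma^{n-4}$. So, for a small fixed $\eta>0$, at least half of the volume remains after we discard them.

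To each remaining sequence, append an entry $x_{10}<x_8$ such that $x_{10}<x_7$ if and only if $x_6>x_3$. There is an interval of length at least $\eta$ of such entries. The new sequence is a double zigzag, so a square ending at $x_{10}$ would have a period $r$ divisible by $4$. The case $r=4$ is excluded by the pair $(x_7,x_{10})$. The other cases with $r\equiv4\pmod8$ are excluded by the pair $(x_6,x_8)$, and those with $r\equiv0\pmod8$ by the pair $(x_8,x_{10})$. So the new sequence is square-free.

It is also right-crucial. If $x_{11}>x_{10}$, then $x_8x_9x_{10}x_{11}$ is a square. If $x_{11}<x_{10}$, then $x_{11}<x_{10}<x_8<x_9$ and $x_7<x_6<x_4<x_5$, so $x_4\cdots x_{11}$ is a square.
\end{proof}

\end{document}
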